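\documentclass[journal,11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{question}{Question}
\newtheorem{conjecture}{Conjecture}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Pth}{P_{\mathrm{th}}}
\newcommand{\uT}{u_{\mathrm{T}}}
\newcommand{\uS}{u_{\mathrm{S}}}
\def\thesection{\arabic{section}}

\begin{document}
\title{On the Capacity Region of a Two-User Gaussian Interference Channel Near Its Corner Points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper studies the largest rate of one user of a two-user Gaussian interference channel (GIC) when the other user operates within $\varepsilon$ of its single-user capacity. The value of this rate at $\varepsilon=0$ is known, and it grows at most linearly in $\varepsilon$, but the slope has been an open problem. The rate is determined here exactly, on an interval of values of $\varepsilon$, when the SNR of the latter user is below an explicit threshold. The result applies to every weak GIC, with no restriction on the power of the first user, and also to one-sided and mixed GICs. It gives an arc of the boundary of the capacity region, attained by Gaussian codebooks with time-sharing and power control. For one-sided GICs, the threshold is optimal up to logarithmic factors, and at every SNR the slope is determined up to a factor $O(\log^2(e+1/\mathrm{SNR}))$. The converse combines two optimal transport maps with a correlation inequality for convex functions.
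\end{abstract}

\section{Introduction}
A two-user Gaussian interference channel (GIC) in standard form is given by
\begin{equation}
Y_1=X_1+\sqrt{a_{12}}\,X_2+Z_1,\qquad Y_2=\sqrt{a_{21}}\,X_1+X_2+Z_2 .
\end{equation}
The noises are standard Gaussian and independent across channel uses. The inputs are real, they carry independent messages, and their average powers are at most $P_1,P_2>0$. All logarithms are natural. Throughout the paper,
\[
a\triangleq a_{21}\in(0,1),\qquad \bar a\triangleq 1-a,\qquad a_{12}\ge 0 .
\]
The channel is \emph{one-sided} if $a_{12}=0$, \emph{weak} if $0<a_{12}<1$, and \emph{mixed} if $a_{12}\ge1$. Let
\[
C_2\triangleq\tfrac12\log(1+P_2),\qquad R_1^*\triangleq\tfrac12\log\Bigl(1+\frac{aP_1}{1+P_2}\Bigr).
\]
For $0\le\varepsilon\le C_2$, denote by $F(\varepsilon)$ the largest $R_1$ over all pairs $(R_1,R_2)$ in the capacity region with $R_2\ge C_2-\varepsilon$. The function $F$ is concave, and $(F(0),C_2)$ is a corner point of the region. The other corner point of a weak GIC is treated by exchanging the users.

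\begin{question}
{\em What is $F(\varepsilon)$ for small $\varepsilon>0$? In particular, what is the slope of $F$ at zero?}
\end{question}

\subsection{On the Known Converse Bounds}
Costa \cite{Costa85} suggested that $F(0)=R_1^*$. For weak GICs, Sason \cite[Theorem~1]{Sason15} proved that
\begin{align}
F(\varepsilon)\le\min\Bigl\{&R_1^*+\tfrac12\log\Bigl(1+\frac{P_1}{(1+aP_1)(1+a_{12}P_2)}\Bigr)+2\varepsilon,\nonumber\\
&\tfrac12\log\Bigl(1+\frac{P_1}{1+P_2}\Bigr)+\Bigl(1+\frac{1+P_2}{a_{12}P_1}\Bigr)\varepsilon\Bigr\},\label{eq:sason}
\end{align}
which confirms Costa's value in the limit of high powers. Polyanskiy and Wu \cite{PW16} used optimal transport to prove that $F(\varepsilon)\le R_1^*+O(\sqrt\varepsilon)$ for all powers. Gohari and Nair \cite{GN22} then reduced the error term to $O(\varepsilon)$ (see also \cite{GNZ24}). Hence there is a smallest number $u^*$ such that
\[
F(\varepsilon)\le R_1^*+(1+u^*)\,\varepsilon,\qquad \forall\,\varepsilon\in[0,C_2],
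\]
and $1+u^*$ is the slope of $F$ at zero. For $a\ge\frac12$, the bound in \cite{GN22} reads
\begin{equation}\label{eq:GN}
u^*\le \uS\,\frac{(1+\sqrt{1+P_2})^2}{P_2},\qquad \uS\triangleq\frac{\bar a\,(1+P_2)}{aP_2},
\end{equation}
and it takes a larger value for $a<\frac12$. These bounds do not meet the known achievable rates. The determination of the slope is recorded as open in \cite{Liu22}, even for $a_{12}=0$.

\subsection{On the Known Achievable Rates}
For $x>0$, $P>0$ and $L\ge1$, let
\begin{equation}\label{eq:defs}
g(x)\triangleq x-1-\log x,\qquad \gamma(P)\triangleq\log(1+P)-\frac{P}{1+P},\qquad \rho(L)\triangleq\frac{\log(1/a)}{1-a}-\frac1L .
\end{equation}
We have $\gamma(P)=g\bigl(\frac1{1+P}\bigr)\ge\frac12\bigl(\frac{P}{1+P}\bigr)^2$. Also $0<\rho(L)\le a^{-1/2}$, since the logarithmic mean of $a$ and $1$ lies in $[\sqrt a,1)$. For $t\in[0,1]$, let $L_t\triangleq a(1+P_1)+P_2+\bar a t$, and for $t>0$ let
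\begin{equation}\label{eq:arc}
R_2(t)\triangleq\frac t2\log\Bigl(1+\frac{P_2}{t}\Bigr),\qquad
R_1(t)\triangleq\frac12\log L_t+\frac{1-t}{2}\log\frac1a-R_2(t).
\end{equation}
At $t=1$, this pair is $(R_1^*,C_2)$. Finally, let
\begin{equation}\label{eq:uT}
\uT\triangleq\frac{\bar a\,\rho(L_1)}{\gamma(P_2)}
=\frac{\log\frac1a-\frac{1-a}{1+aP_1+P_2}}{\log(1+P_2)-\frac{P_2}{1+P_2}} .
\end{equation}
The subscripts T and S stand for time-sharing and superposition. For $a_{12}=0$, the next statement is known from Costa's noiseberg scheme \cite{Costa11} and from \cite{CN16}. We include the proof to show that the time-sharing scheme works for every $a_{12}$.

\begin{proposition}\label{prop:ach}
{\em If $L_t\ge1+P_2/t$, then $(R_1(t),R_2(t))$ is achievable. Consequently, $u^*\ge\uT$. If $a_{12}=0$, then also $u^*\ge\uS$.}
\end{proposition}
\begin{proof}
Let $P=P_2/t$. During a fraction $1-t$ of the time, user~2 is silent, and user~1 sends at power $(L_t-a)/a$ and rate $\frac12\log(L_t/a)$. During the remaining time, user~2 sends at power $P$ and rate $\frac12\log(1+P)$, and user~1 sends at power $(L_t-1-P)/a$ and rate $\frac12\log\frac{L_t}{1+P}$. The average powers are $P_1$ and $P_2$, and the average rates are those in \eqref{eq:arc}.

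In the second phase, receiver~2 decodes the message of user~1 and then its own. If $a_{12}\le1$, receiver~1 treats the interference as noise, which succeeds because $a(1+a_{12}P)\le1+P$. If $a_{12}>1$, its multiple-access region contains that of receiver~2, so it decodes both messages.

The condition on $t$ holds near $t=1$. At $t=1$, the derivatives of $R_2(t)$ and $R_1(t)+R_2(t)$ are $\gamma(P_2)/2$ and $-\bar a\rho(L_1)/2$, respectively. This gives $u^*\ge\uT$.

For $a_{12}=0$, let user~1 superpose a private message of power $v/a$ on a message that is decoded by both receivers. This achieves $R_2=\frac12\log(1+\frac{P_2}{1+v})$ and $R_1+R_2=\frac12\log\frac{L_1(a+v)}{a(1+v)}$. Letting $v\to0$ gives $u^*\ge\uS$.
\end{proof}

Costa and Nair \cite{CN16} showed that these two schemes determine the slope of the Gaussian Han--Kobayashi region of a one-sided GIC. The expected answer for that channel is therefore the following.
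\begin{conjecture}\label{conj}
{\em If $a_{12}=0$, then $u^*=\max\{\uT,\uS\}$.}
\end{conjecture}
Gaussian optimality cannot be taken for granted here. Liu \cite{Liu22} showed that non-Gaussian inputs can do better on a one-sided GIC when the powers are held fixed. Wydaeghe \cite{Wyd26} recently gave a weak GIC for which they do better even when power control is allowed.

\subsection{Organization of this paper}
Section~\ref{sec:main} determines $F$ near zero at low SNR (Theorem~\ref{thm:exact}), and it bounds $u^*$ for all parameters (Theorem~\ref{thm:all}). Both results rely on an information inequality that is proved in Section~\ref{sec:ineq}. Section~\ref{sec:summary} describes what remains open.

\section{On the Boundary of the Capacity Region Near a Corner Point}\label{sec:main}
For $L\ge1$, define the threshold
\begin{equation}\label{eq:Pth}
\Pth(L)\triangleq\frac{a\,\min\{1,\rho(L)\}}{8\,\log^2\Bigl(\dfrac{e}{a\sqrt{\rho(L)}}\Bigr)} .
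\end{equation}
It is positive and increasing in $L$.

\begin{theorem}\label{thm:exact}
{\em Consider a GIC with $0<a_{21}=a<1$ and arbitrary $a_{12}\ge0$ and $P_1,P_2>0$.
\begin{enumerate}
\item If $t\in(0,1]$ satisfies
\begin{equation}\label{eq:cond}
\frac{P_2}{t}\le\min\bigl\{L_t-1,\ \Pth(L_t)\bigr\},
\end{equation}
then the pair in \eqref{eq:arc} lies on the boundary of the capacity region, and
\[
F\bigl(C_2-R_2(t)\bigr)=R_1(t).
\]
\item If $P_2\le\Pth(1+aP_1+P_2)$, then $u^*=\uT$. If this inequality is strict, then \eqref{eq:cond} holds for all $t$ close enough to $1$, so $F$ is determined exactly on an interval $[0,\varepsilon_0]$ with $\varepsilon_0>0$.
\end{enumerate}
In particular, if $P_2<\Pth(1)$, a threshold that depends only on $a$, then the conclusions of Item~2 hold for all $P_1$ and $a_{12}$.}
\end{theorem}

\begin{theorem}\label{thm:all}
{\em For all $0<a<1$, $a_{12}\ge0$ and $P_1,P_2>0$, the bound in \eqref{eq:GN} holds, and
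\begin{equation}\label{eq:all}
\uT\le u^*\le\max\Bigl\{2\uT,\ 66\,\uS\log^2\Bigl(e+\frac1{P_2}\Bigr)\Bigr\}.
\end{equation}
Hence, for a one-sided GIC, Conjecture~\ref{conj} holds up to a factor of $66\log^2(e+1/P_2)$.}
\end{theorem}

We first introduce the quantities that appear in the proofs. Let $U,V,N$ be independent random vectors in $\R^n$, where $U$ and $V$ are bounded and centered, and $N$ is standard Gaussian. Let
\[
S\triangleq U+N,\qquad \hat U\triangleq\E[U|S],\qquad \xi\triangleq S-\hat U=\E[N|S]=-\nabla\log p_S(S).
\]
Choose orthonormal coordinates in which the MMSE matrix $M\triangleq\E[\Cov(U|S)]$ is diagonal, with entries $m_1,\dots,m_n$. The standard identities
\begin{equation}\label{eq:score}
\E[\xi S^{\mathsf T}]=I,\qquad \E[\xi N^{\mathsf T}]=\E[\xi\xi^{\mathsf T}]=I-M
\end{equation}
will be used repeatedly. Let
\[
\sigma_i\triangleq\E S_i^2,\qquad p_i\triangleq\E V_i^2,\qquad \delta_i\triangleq1-m_i-\frac1{\sigma_i}.
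\]
By \eqref{eq:score} and the Cauchy--Schwarz inequality, $0\le\delta_i\le1$. For $P>0$, let
\[
\Phi_P\triangleq2\,I(V;U+V+N)-\frac{\E|V|^2}{1+P}.
\]

\begin{proposition}\label{prop:key}
{\em The following holds in every dimension $n$.
\begin{enumerate}
\item For every $P>0$,
\begin{equation}\label{eq:keyA}
\Phi_P\le\sum_{i=1}^n\Bigl[\gamma(P)-\Bigl(1-\frac1{\sqrt{1+P}}\Bigr)^2m_i\Bigr].
\end{equation}
\item Let $Q\ge1$ and $\rho\ge1/Q$. If
\begin{equation}\label{eq:keycond}
0<P\le\frac{\min\{1,1/\rho\}}{8Q\log^2(eQ\sqrt\rho)},
\end{equation}
then
\begin{equation}\label{eq:keyB}
\Phi_P\le\gamma(P)\sum_{i=1}^n\max\Bigl\{1-Qm_i,\ \frac{\delta_i}{\rho}\Bigr\}.
\end{equation}
\end{enumerate}}
\end{proposition}

Proposition~\ref{prop:key} is proved in Section~\ref{sec:ineq}. The form of \eqref{eq:keyB} reflects the two phases of the time-sharing scheme. The $i$-th summand equals $1$ in a direction where the signal of user~1 is decodable ($m_i=0$). It equals $0$ in a direction where this signal is Gaussian and strong ($\delta_i=0$ and $m_i\ge1/Q$). The next lemma relates \eqref{eq:keyB} to the rates.

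\begin{lemma}\label{lem:fano}
{\em Consider a sequence of codes with rates $(R_1,R_2)$ and vanishing error probability. Let $U$ and $V$ be the centered versions of the transmitted vectors $\sqrt a\,X_1^n$ and $X_2^n$. For all $L\ge1$, $P>0$ and $u\ge0$,
\begin{equation}\label{eq:fano}
2\bigl(R_1+(1+u)R_2\bigr)\le\log\frac La+\frac{L_0}{L}-1+\frac{uP_2}{1+P}
+\frac1n\Bigl(u\,\Phi_P-\sum_{i=1}^nD_i\Bigr)+o(1),
\end{equation}
where the numbers $D_i$ satisfy
\begin{equation}\label{eq:Di}
D_i\ge\bar a\,\max\Bigl\{\rho(L)-\frac{m_i}{a},\ \delta_i\Bigr\}.
\end{equation}}
\end{lemma}
\begin{proof}
Apply Fano's inequality after revealing $X_2^n$ to receiver~1. This gives
\begin{align*}
nR_1&\le h(U+\sqrt a\,N)-\tfrac n2\log(2\pi ea)+o(n),\\
nR_2&\le I(V;U+V+N)+o(n)=h(S+V)-h(S)+o(n).
\end{align*}
Let $J_i(y)$ be the $i$-th diagonal entry of the Fisher information matrix of $U+\sqrt y\,N$. By \eqref{eq:score}, $J_i(1)=1-m_i$. For $y<1$, write $S$ as the sum of a copy of $U+\sqrt y\,N$ and an independent Gaussian vector of covariance $(1-y)I$. The score of $S$ is the conditional expectation of any convex combination of the scores of the two summands. This yields Stam's inequality $1/J_i(1)\ge1/J_i(y)+1-y$. By de Bruijn's identity,
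\[
2h(S)-2h(U+\sqrt a\,N)=\sum_i\int_a^1J_i(y)\,dy\ge-\sum_i\log(a+\bar am_i).
\]
With $s_i\triangleq\sigma_i+p_i$, the maximum-entropy bound gives
\[
2h(S+V)\le\sum_i\log(2\pi es_i)=\sum_i\Bigl[\log(2\pi eL)+\frac{s_i}{L}-1-g\Bigl(\frac{s_i}{L}\Bigr)\Bigr].
\]
The power constraints give $\sum_i(s_i-\bar a)\le nL_0$ and $\E|V|^2\le nP_2$. Combining these inequalities proves \eqref{eq:fano} with
\[
D_i\triangleq g\Bigl(\frac{s_i}{L}\Bigr)-\frac{\bar a}{L}-\log(a+\bar am_i).
\]
Since $g\ge0$, we have $D_i\ge\bar a\rho(L)-\log(1+\bar am_i/a)\ge\bar a\rho(L)-\bar am_i/a$. Furthermore,
\[
D_i=g\Bigl(\frac{s_i-\bar a}{L}\Bigr)+\log\Bigl(1-\frac{\bar a}{s_i}\Bigr)-\log\bigl(1-\bar a(1-m_i)\bigr)
\ge\bar a\Bigl(1-m_i-\frac1{s_i}\Bigr)\ge\bar a\,\delta_i .
\]
Here we used $1-m_i\ge1/s_i$, and the fact that $x\mapsto-\log(1-\bar ax)$ has derivative at least $\bar a$ on $[0,1]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
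Let $t$ satisfy \eqref{eq:cond}, and set
\[
P=\frac{P_2}{t},\qquad L=L_t,\qquad \rho=\rho(L),\qquad Q=\frac1{a\rho},\qquad u=\frac{\bar a\rho}{\gamma(P)} .
\]
Then $Q\ge a^{-1/2}>1$ and $Q\rho=1/a>1$, and the right-hand side of \eqref{eq:keycond} equals $\Pth(L)$. By \eqref{eq:keyB} and \eqref{eq:Di}, we get $u\Phi_P\le\sum_iD_i$. Since $L_0=L-\bar at$, it follows from \eqref{eq:fano} that every achievable pair satisfies
\begin{equation}\label{eq:line}
2\bigl(R_1+(1+u)R_2\bigr)\le\log\frac La-\frac{\bar at}{L}+\frac{uP_2}{1+P}.
\end{equation}
The pair in \eqref{eq:arc} is achievable by Proposition~\ref{prop:ach}. It attains equality in \eqref{eq:line}, because
\[
2\bigl(R_1(t)+(1+u)R_2(t)\bigr)=\log\frac La+t\log a+tu\gamma(P)+\frac{uP_2}{1+P}
\]
and $u\gamma(P)=-\log a-\bar a/L$. This proves Item~1.

At $t=1$ we have $u=\uT$ and $L_1-1>P_2$. Thus \eqref{eq:line} gives $u^*\le\uT$ when $P_2\le\Pth(L_1)$, and Proposition~\ref{prop:ach} gives the reverse inequality. The rest of Item~2 follows by continuity, since $R_2(t)$ is strictly increasing. The last claim follows from the monotonicity of $\Pth$.
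\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Take $L=L_1$ and $P=P_2$ in Lemma~\ref{lem:fano}, and write $\gamma=\gamma(P_2)$. If, for every code,
\begin{equation}\label{eq:suff}
u\,\Phi_P\le\sum_i\bigl[u\gamma-\bar a\rho(L_1)+D_i\bigr],
\end{equation}
then \eqref{eq:fano} reduces to $R_1+(1+u)R_2\le R_1^*+(1+u)C_2$, and so $u^*\le u$. By \eqref{eq:keyA} and \eqref{eq:Di}, condition \eqref{eq:suff} holds for $u=\frac{\bar a}{a}\bigl(1-(1+P_2)^{-1/2}\bigr)^{-2}$. This value is the right-hand side of \eqref{eq:GN}.

Let $w=\log(e+1/P_2)\ge1$ and $Q=1/(16P_2w^2)$. If $Q<1$, then \eqref{eq:GN} gives
\[
u^*\le\uS\Bigl(2+\frac4{P_2}\Bigr)\le66\,w^2\,\uS .
\]
Suppose that $Q\ge1$. Then $P_2\le\frac1{16}$ and $\sqrt2\,eQ\le e+1/P_2$, so \eqref{eq:keycond} holds with $\rho=2$. Let $u=\max\{2\uT,\ \bar a/(aQ\gamma)\}$. By \eqref{eq:Di}, the $i$-th summand in \eqref{eq:suff} is at least $u\gamma-\bar am_i/a\ge u\gamma(1-Qm_i)$. It is also at least $u\gamma-\bar a\rho(L_1)\ge u\gamma/2\ge u\gamma\delta_i/2$. Hence \eqref{eq:keyB} implies \eqref{eq:suff}. Finally, the lower bound on $\gamma$ stated after \eqref{eq:defs} gives $\bar a/(aQ\gamma)\le32(1+P_2)w^2\uS\le34\,w^2\uS$.
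\end{proof}

\begin{remark}\label{rem:necessary}
{\em A restriction on $P_2$ is necessary in Theorem~\ref{thm:exact}. Let $a_{12}=0$ and $\rho=\rho(L_1)$. By Proposition~\ref{prop:ach}, the equality $u^*=\uT$ requires $\uT\ge\uS$, which implies that
\[
\frac{P_2}{1+P_2}\le2a\rho .
\]
The sufficient threshold $\Pth(L_1)$ is smaller than $a\rho$ by the factor $8\max\{1,\rho\}\log^2\bigl(e/(a\sqrt\rho)\bigr)$, which is $O\bigl(\log^3(e/(a\rho))\bigr)$. The two conditions therefore agree up to logarithmic factors as $a\rho\to0$.}
\end{remark}

\begin{remark}
{\em The arc in Theorem~\ref{thm:exact} does not depend on $a_{12}$. For a weak GIC in which both powers are below the respective thresholds, the theorem determines the boundary near both corner points.}
\end{remark}

\begin{example}
{\em Let $a=0.9$, $P_1=100$ and $P_2=0.05$, and let $0<a_{12}<1$. For $t\in[0.53,1]$, we have $L_t>91$ and $P_2/t<0.095<\Pth(91)$, so \eqref{eq:cond} holds. The boundary is thus determined between the corner point $(2.2313,\,0.02440)$ and the point $(2.2563,\,0.02389)$, in nats per channel use. The slope of $F$ at zero is $90.0$, whereas \eqref{eq:GN} bounds it by $192.3$. The bound in \eqref{eq:sason} is at least $2.283$ for every $\varepsilon$, so it lies above this entire arc.}
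\end{example}

\section{The Information Inequality}\label{sec:ineq}
This section proves Proposition~\ref{prop:key}. We derive two upper bounds on $I(V;U+V+N)$. The first transports $N$ to $V+N$, and the second transports $S$ to $S+V$. The first map supplies a coupling with which the second one is compared. The gain in this comparison is the correlation between the gradients of two convex functions, and it is bounded below in Lemma~\ref{lem:corr}.

\subsection{A Transport Bound on Entropy Differences}
We use the following known results.
\begin{itemize}
\item[(T1)] Let two probability measures on $\R^n$ have smooth positive densities and finite second moments. The Brenier map between them is the gradient of a convex function, and it maximizes the expected inner product over all couplings. It is a smooth diffeomorphism of $\R^n$ \cite{CF19}.
\item[(T2)] Suppose in addition that the source density is $e^{-H}$ with $\nabla^2H\preceq\Lambda^{-2}$ for a positive definite matrix $\Lambda$, and that the target is standard Gaussian. Then the Jacobian matrix of the Brenier map is at most $\Lambda^{-1}$. This is a matrix form of Caffarelli's contraction theorem (\cite[Section~4]{CP23}; see also \cite{Val07}).
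\end{itemize}
The next lemma adapts the transport proof of the logarithmic Sobolev inequality \cite{CE02} to a composition of two gradient maps.

\begin{lemma}\label{lem:transport}
{\em Let each of $A$ and $B$ be the sum of a bounded random vector and an independent standard Gaussian vector, and let $\xi_A=-\nabla\log p_A(A)$. Let $\Lambda=\operatorname{diag}(\Lambda_i)$ be positive definite. Let $\chi$ be a smooth function whose Hessian is bounded and uniformly positive definite. Denote by $\nabla\varphi$ the Brenier map from $\nabla\chi(A)$ to $\Lambda B$, and let $T=\Lambda^{-1}\nabla\varphi\circ\nabla\chi$. Then $T(A)$ has the law of $B$, and
\begin{equation}\label{eq:ent}
h(B)-h(A)\le\sum_ig(\Lambda_i)+\E\langle\Lambda(T(A)-A),\xi_A\rangle .
\end{equation}
Moreover, every $B'$ that has the law of $B$ and is jointly distributed with $A$ satisfies
\begin{equation}\label{eq:max}
\E\langle\Lambda T(A),\nabla\chi(A)\rangle\ge\E\langle\Lambda B',\nabla\chi(A)\rangle .
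\end{equation}}
\end{lemma}
\begin{proof}
The map $\nabla\chi$ is a diffeomorphism, so (T1) applies and gives \eqref{eq:max}. The matrix $\Lambda\nabla T$ is a product of two positive definite matrices, so its eigenvalues are positive. Therefore,
\[
\log\det\nabla T\le\tr(\Lambda\nabla T)-n-\log\det\Lambda .
\]
A change of variables gives $h(B)-h(A)=\E\log\det\nabla T(A)$. Integration by parts gives $\E\tr(\Lambda\nabla T(A))=\E\langle\Lambda T(A),\xi_A\rangle$. To justify it, insert cutoff functions that increase to $1$ and whose gradients tend uniformly to $0$; the limit may be taken because the trace is nonnegative, and $T(A)$ and $\xi_A$ are square integrable. Since $\E\langle\Lambda A,\xi_A\rangle=\tr\Lambda$, inequality \eqref{eq:ent} follows.
\end{proof}

\subsection{A Correlation Inequality for Gradients of Convex Functions}
The positivity in \eqref{eq:pos} below underlies Hu's correlation inequality \cite{Hu97} (see also \cite{Harge05}). De, Nadimpalli and Servedio \cite{DNS20} showed by complex analysis that positivity of this kind yields quantitative correlation bounds with a squared logarithmic loss. We need a version that is linear in the Hermite coefficients, and we obtain it by quadrature.

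\begin{lemma}\label{lem:corr}
{\em Let $f$ and $\phi$ be smooth convex functions on $\R^n$. Assume that $\nabla f(N)$ is square integrable and centered, and that $\nabla^2\phi$ is bounded. Let $\alpha_j$ be the $L^2$ inner product of the degree-$j$ Hermite components of $\nabla f(N)$ and $\nabla\phi(N)$, and let $\Gamma=\E\langle\nabla f(N),\nabla\phi(N)\rangle$. Then $\Gamma\ge0$. Moreover, if $y\ge0$ and $0\le\kappa\le\frac1{4(1+y)^2}$, there are numbers $\lambda_j\in[0,\,\kappa e^{-y}/4]$ such that
\begin{equation}\label{eq:corr}
\Gamma\ge\kappa\,\alpha_1+\sum_{j\ge2}\lambda_j\alpha_j .
\end{equation}}
\end{lemma}
\begin{proof}
We have $\alpha_0=0$ and $\sum_j|\alpha_j|<\infty$. The cutoff argument of Lemma~\ref{lem:transport} shows that $\nabla^2f(N)$ is integrable. Let $N'$ be an independent copy of $N$, and let $N_s=sN+\sqrt{1-s^2}\,N'$. Then $\E\langle\nabla f(N),\nabla\phi(N_s)\rangle=\sum_js^j\alpha_j$. Differentiation in $s$ and Gaussian integration by parts give
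\begin{equation}\label{eq:pos}
q(s)\triangleq\sum_{j\ge1}js^{j-1}\alpha_j=\E\tr\bigl[\nabla^2f(N)\,\nabla^2\phi(N_s)\bigr]\ge0,\qquad 0\le s<1 .
\end{equation}
Hence $\Gamma=\int_0^1q(s)\,ds\ge0$. Since $\Gamma\ge0$, the right-hand side of \eqref{eq:corr} may be multiplied by any number in $[0,1]$. It is therefore enough to prove \eqref{eq:corr} for one value $\kappa\ge\frac1{4(1+y)^2}$.

If $y\le2$, then $e^y\le(1+y)^2$. Take $\kappa=e^{-y}/4$. Then $\Gamma\ge\int_0^\kappa q(s)\,ds=\sum_j\kappa^j\alpha_j$, which has the required form.

If $y>2$, let $k=\lfloor1+y\rfloor\ge3$. Consider the Gauss--Radau quadrature rule on $[0,\frac14]$ with nodes $0=s_0<s_1<\dots<s_{k-1}$ \cite[Eq.~25.4.31]{AS64}. Its weights $w_l$ are positive, and $w_0=\frac1{4k^2}$. The integral of a smooth function minus its quadrature sum equals a positive multiple of the $(2k-1)$-th derivative at some point of the interval. By \eqref{eq:pos},
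\[
\Gamma\ge\int_0^{1/4}q(s)\,ds-\sum_{l=1}^{k-1}w_l\,q(s_l)=w_0\,\alpha_1+\sum_{j\ge2}\lambda_j\alpha_j ,
\]
where $\lambda_j$ is the quadrature error for the function $js^{j-1}$. Thus $\lambda_j=0$ for $2\le j\le2k-1$, and $0\le\lambda_j\le4^{-j}\le16^{-k}$ for $j\ge2k$. Take $\kappa=w_0\ge\frac1{4(1+y)^2}$. Since $16k^2(e/16)^k\le1$ for $k\ge3$, and $k>y$, we get $16^{-k}\le\kappa e^{-y}/4$.
\end{proof}

\subsection{Two Upper Bounds on the Mutual Information}
Fix $P>0$ and numbers $\theta_i\in[0,1]$, which are chosen later. Let
\[
c\triangleq\frac1{\sqrt{1+P}},\qquad d\triangleq1-c,\qquad
\Lambda_i\triangleq c+d\theta_i,\qquad \Omega_i\triangleq c\Lambda_i+\frac{d\theta_i}{\sigma_i}.
\]
Direct computation gives
\begin{equation}\label{eq:alg}
d(1+c)=c^2P,\qquad \gamma(P)=2g(c)+d^2\ge2d^2,\qquad c^2\le c\Lambda_i\le\Omega_i\le c^2(1+\theta_iP).
\end{equation}
Write $\mathcal I\triangleq I(V;U+V+N)=h(S+V)-h(S)$.

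\emph{The first bound.} Apply Lemma~\ref{lem:transport} with $A=N$, $B=V+N$ and $\chi(x)=|x|^2/2$, and call the resulting map $\Theta$. The Hessian of $-\log p_{V+N}$ equals $I-\Cov(V|V+N)\preceq I$. Hence (T2) applies to the inverse of $\Lambda\Theta$, and it gives $\nabla(\Lambda\Theta)\succeq\Lambda$. In other words,
\[
\Lambda(\Theta(x)-x)=\nabla f(x)\quad\text{for a convex function }f .
\]
Let $b_i\triangleq\E[(\Theta_i(N)-N_i)N_i]=\E[\partial_i^2f(N)]/\Lambda_i\ge0$. Let $e_i$ be the $L^2$ norm of the part of $\Theta_i(N)$ of Hermite degree at least~2. Since $\E\Theta_i(N)^2=1+p_i$,
\begin{equation}\label{eq:power}
p_i\ge2b_i+b_i^2+e_i^2 .
\end{equation}
By data processing, $\mathcal I\le h(V+N)-h(N)$. Therefore, \eqref{eq:ent} yields
\begin{equation}\label{eq:B1}
2\mathcal I\le\sum_i\bigl[2g(\Lambda_i)+2\Lambda_ib_i\bigr].
\end{equation}

\emph{The correlation term.} Let $\psi(x)=|x|^2/2+\log p_S(x)$. Then $\nabla\psi(S)=\hat U$, and $\nabla^2\psi(S)=\Cov(U|S)$ is bounded and positive semidefinite. Let $\phi(x)=\E\psi(U+x)$. This function is convex, and
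\[
\nabla\phi(N)=\E[\hat U|N]=N-\E[\xi|N].
\]
By \eqref{eq:score}, the degree-one part of $\nabla\phi(N)$ is $MN$. Let $\nu_i$ be the squared $L^2$ norm of the part of $\partial_i\phi(N)$ of degree at least~2.

The variables $\E[\xi_i|N]$ and $\E[\xi_i|U]$ are orthogonal projections of $\xi_i$ onto mutually orthogonal spaces of centered variables. The squared norm of the first is $(1-m_i)^2+\nu_i$. The squared norm of the second is at least $m_i^2/(\sigma_i-1)$, because $\E[\xi_iU_i]=m_i$. Hence $1-m_i\ge(1-m_i)^2+\nu_i+m_i^2/(\sigma_i-1)$. Since $m_i+\delta_i=(\sigma_i-1)/\sigma_i$, this is equivalent to
\begin{equation}\label{eq:nu}
\nu_i\le\frac{m_i\delta_i}{m_i+\delta_i}.
\end{equation}
(If $U_i=0$ almost surely, then $m_i=\delta_i=\nu_i=0$, and the ratio is read as zero.)

Now define
\[
\Gamma\triangleq\E\langle\Lambda(\Theta(N)-N),\hat U\rangle=\E\langle\nabla f(N),\nabla\phi(N)\rangle .
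\]
In the notation of Lemma~\ref{lem:corr}, $\alpha_1=\sum_i\Lambda_ib_im_i$. By the Cauchy--Schwarz inequality in each coordinate, $\sum_{j\ge2}|\alpha_j|\le\sum_i\Lambda_ie_i\sqrt{\nu_i}$. Consequently, $\Gamma\ge0$, and for all $y$ and $\kappa$ as in that lemma,
\begin{equation}\label{eq:Gamma}
\Gamma\ge\kappa\sum_i\Lambda_i\Bigl(b_im_i-\frac{e^{-y}}{4}\,e_i\sqrt{\nu_i}\Bigr).
\end{equation}

\emph{The second bound.} For $\eta>0$, apply Lemma~\ref{lem:transport} with $A=S$, $B=S+V$ and $\chi(x)=\psi(x)+\eta|x|^2/2$. Let $W=T(S)-S$. The vector $B'=U+\Theta(N)$ has the law of $S+V$, because $\Theta(N)$ has the law of $V+N$ and is independent of $U$. Thus \eqref{eq:ent}, \eqref{eq:max} and a comparison of second moments give, respectively,
\begin{align*}
2\mathcal I&\le\sum_i\bigl[2g(\Lambda_i)+2\Lambda_i\E[W_i\xi_i]\bigr],\\
0&\le\sum_i\Lambda_i\E[W_i\hat U_i]-\Gamma+O(\eta),\\
0&=p_i-\E W_i^2-2\,\E[W_iS_i].
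\end{align*}
The constant in $O(\eta)$ depends only on the second moments of $S$ and $S+V$. Add to the first line $2c$ times the second, and $\Omega_i$ times the third for each $i$. The terms that involve $W_i$ sum to $\E[2W_ir_i-\Omega_iW_i^2]\le\E r_i^2/\Omega_i$, where
\[
r_i\triangleq\Lambda_i(\xi_i+c\hat U_i)-\Omega_iS_i=d\Bigl(\Lambda_i\xi_i-\frac{\theta_i}{\sigma_i}S_i\Bigr).
\]
Letting $\eta\to0$ gives
\begin{equation}\label{eq:B2}
2\mathcal I\le\sum_i\Bigl[2g(\Lambda_i)+\Omega_ip_i+\frac{\E r_i^2}{\Omega_i}\Bigr]-2c\,\Gamma .
\end{equation}
By \eqref{eq:score} and the equality $\Lambda_i-\theta_i=c(1-\theta_i)$,
\begin{equation}\label{eq:r}
\E r_i^2=d^2\Bigl[\Lambda_i^2\delta_i+\frac{c^2(1-\theta_i)^2}{\sigma_i}\Bigr].
\end{equation}

\subsection{Proof of Proposition~\ref{prop:key}}
For Item~1, take $\theta_i=0$ for all $i$. Then $\Lambda_i=c$, $\Omega_i=c^2$ and $\E r_i^2/\Omega_i=d^2(1-m_i)$. Since $\Gamma\ge0$, inequality \eqref{eq:keyA} follows from \eqref{eq:B2} and \eqref{eq:alg}.

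For Item~2, take
\[
\theta_i=\min\{1,Qm_i\},\qquad \tau=\tfrac12\min\{1,1/\rho\},\qquad y=\log(Q\sqrt\rho),\qquad \kappa=\frac{QP}{\tau}.
\]
The assumptions on $Q$ and $\rho$ imply that $y\ge0$. Condition \eqref{eq:keycond} says that $\kappa\le\frac1{4(1+y)^2}$, and it also implies that $P\le\frac18$. Average \eqref{eq:B1} and \eqref{eq:B2} with weights $1-\tau$ and $\tau$, use \eqref{eq:Gamma}, and subtract $c^2\sum_ip_i$. This gives $\Phi_P\le\sum_iE_i$, where (omitting the index $i$, except on $e_i$)
\[
E=2g(\Lambda)+\tau\frac{\E r^2}{\Omega}+2(1-\tau)\Lambda b-2cQP\Lambda mb+\frac{cP\Lambda}{2\sqrt\rho}\,e_i\sqrt\nu-(c^2-\tau\Omega)\,p .
\]
By \eqref{eq:alg},
\[
c^2-\tau\Omega\ge\mu\triangleq c^2(1-\tau-\tau\theta P)\ge\tfrac7{16}\,c^2 .
\]
By \eqref{eq:power}, the last term of $E$ is therefore at most $-\mu(2b+b^2+e_i^2)$. We now bound four groups of terms.

\begin{enumerate}
\item Since $g(1-z)=\sum_{k\ge2}z^k/k$ and $1-\Lambda=(1-\theta)d$, we have $2g(\Lambda)\le2(1-\theta)^2g(c)$.

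\item Use \eqref{eq:r}, the inequalities $\Omega\ge c\Lambda\ge c^2$, and $1/\sigma\le1-\delta$. They give
\[
\frac{\E r^2}{\Omega}\le d^2\Bigl[\Bigl(1+\frac{d\theta}{c}\Bigr)\delta+(1-\theta)^2(1-\delta)\Bigr]
\le d^2\Bigl[(1-\theta)^2+\Bigl(1+\frac1c\Bigr)\theta\delta\Bigr].
\]

\item By \eqref{eq:alg}, the coefficient of $2b$ is
\[
(1-\tau)\Lambda-\mu-cQP\Lambda m=(1-\tau)cd(1-\theta)+cP\,(c\theta-\Lambda Qm).
\]
The last bracket is nonpositive, because $\Lambda\ge c$ and $Qm\ge\theta$. Since $b\ge0$, the terms that involve $b$ sum to at most
\[
\frac{(1-\tau)^2d^2(1-\theta)^2}{1-\tau-\tau\theta P}\le d^2\bigl[(1-\tau)(1-\theta)^2+\tau P\theta(1-\theta)\bigr].
\]
The last step uses $(1-\tau)(1-\theta)\le1-\tau-\tau\theta P$.

\item Since $\Lambda\le1$, the terms that involve $e_i$ sum to at most $\dfrac{c^2P^2\nu}{16\rho\mu}\le\dfrac{P^2\nu}{7\rho}$.
\end{enumerate}
Adding these bounds and using $\gamma(P)=2g(c)+d^2$, we obtain
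\begin{equation}\label{eq:E}
E\le\gamma(P)(1-\theta)^2+d^2\tau\theta\Bigl[P(1-\theta)+\Bigl(1+\frac1c\Bigr)\delta\Bigr]+\frac{P^2\nu}{7\rho}.
\end{equation}

Let $K\triangleq\max\{1-Qm,\ \delta/\rho\}$. Then $1-\theta\le K$ and $\delta\le\rho K$. We claim that $\nu\le\rho\theta K$. If $\theta=1$, this follows from $\nu\le\delta$. Otherwise $\theta=Qm$, and the monotonicity of the right-hand side of \eqref{eq:nu} in $\delta$ gives
\[
\nu\le\frac{m\rho K}{m+\rho K}=\frac{\theta\rho K}{\theta+Q\rho K}\le\theta\rho K,
\]
because $\theta+Q\rho K\ge\theta+K\ge1$. Substitution in \eqref{eq:E} yields
\[
E\le(1-\theta)\,\gamma(P)\,K+\theta\,d^2K\Bigl[\tau P+\tau\rho\bigl(1+\sqrt{1+P}\bigr)+\frac{P^2}{7d^2}\Bigr].
\]
Recall that $\tau\le\frac12$, $\tau\rho\le\frac12$ and $P\le\frac18$. Also, $P/d=1+P+\sqrt{1+P}<2.19$. The square bracket is thus less than $0.07+1.04+0.69<2$. Since $2d^2\le\gamma(P)$, we conclude that $E\le\gamma(P)K$. Summation over $i$ proves \eqref{eq:keyB}. \hfill$\square$

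\section{Summary and Outlook}\label{sec:summary}
This paper studies the capacity region of a two-user GIC near the corner point where user~2 operates at its single-user capacity. Below an explicit SNR threshold for this user, Theorem~\ref{thm:exact} replaces the earlier upper bounds on the rate of user~1 by its exact value. The optimal way to use a small rate backoff is then to silence user~2 for a fraction of the time. This holds for every power of user~1 and every value of the other cross-link gain. For all parameters, Theorem~\ref{thm:all} bounds the slope at the corner point, and for one-sided GICs its gap from the achievable slope is at most a squared logarithmic factor.

The following problems are not settled here.
\begin{enumerate}
\item Conjecture~\ref{conj} is proved only for $P_2\le\Pth(L_1)$. It predicts that $u^*=\uT$ whenever $\uT\ge\uS$. Remark~\ref{rem:necessary} quantifies the gap between these two ranges. The constant in \eqref{eq:Pth} has not been optimized.
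\item The method does not give the exact slope when $\uS>\uT$. The proof gives only the weight $\tau<1$ to the bound \eqref{eq:B2}, and it retains only part of the correlation $\Gamma$.
\item The converse reveals the codeword of user~2 to receiver~1. This costs nothing on the arc of Theorem~\ref{thm:exact}. At high SNR, the slope for a weak GIC may depend on $a_{12}$, in which case a different argument is needed.
\end{enumerate}

\end{document}
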